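\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kk}{\rangle\rangle}
\newcommand{\bb}{\langle\langle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Supersymmetric Thermal D-brane States\\ in the Light-Cone Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known thermal boundary states of the type II GS superstring break the dynamical supersymmetry of the D-brane. We show that this is unavoidable if the thermalization is linear in the oscillators, and we construct a nonlinear thermalization that preserves it. For every BPS D-brane of the light-cone formalism in flat space and at every temperature, the new boundary state is level matched and is annihilated by all sixteen zero temperature supercharges of the brane. A normalizable version of the state has an entropy that can be computed exactly. It lies less than eight bits below the entropy of the unconstrained closed string.
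\end{abstract}

\section{Introduction}

Thermo Field Dynamics (TFD) \cite{umt} represents a thermal ensemble by a vector in a doubled Fock space, and so it combines naturally with the boundary state description of D-branes. Thermal boundary states of the bosonic string were obtained in this way in \cite{v00,agv1,agv2}. Vancea \cite{v06a,v06b} extended the method to the BPS D-branes of the Green-Schwarz (GS) superstring \cite{mg,gg}. Later work treated the $pp$-wave background \cite{v07} and magnetized branes on tori \cite{nsv}, and a review can be found in \cite{v15}. In all these constructions the temperature enters through a linear Bogoliubov transformation. The superstring states of \cite{v06a,v06b} keep the kinematical $\eta$-supersymmetry and lose the dynamical $\epsilon$-supersymmetry. In the conclusions of \cite{v06a} it was asked whether thermal boundary states that preserve the $\epsilon$-supersymmetry can be constructed. As far as we know, this question has remained open. Our aim is to answer it, using the criterion of \cite{v06a}: the zero temperature supercharges of the physical string must annihilate the thermal state.

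The answer is negative for linear transformations. A Gaussian state that entangles the string with the reservoir preserves at most four of the eight $\epsilon$-supercharges of the brane, and it always violates level matching. The state of \cite{v06a,v06b} preserves none of the eight. The answer is positive for nonlinear transformations. There is a unique stationary ensemble that preserves all the supercharges of the brane and reproduces the thermal average of every bosonic left-moving observable and every observable commuting with the supercharges. From it we obtain a thermalization operator, the thermal boundary conditions, their solution, and a normalizable state with exactly known entropy.

In Section 2 we recall the BPS boundary states and find all the oscillator states with the same supersymmetry. Section 3 contains the obstruction to linear thermalization and the supersymmetric ensemble. The thermal boundary states are constructed in Section 4, and their normalizable form and entropy are obtained in Section 5. We discuss the scope of the results in Section 6.

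\section{Type II D-branes and BPS States in the Light-Cone Gauge}

We follow \cite{gg} and use the type IIB notation. A BPS D-brane, with or without a constant world-volume field strength, is specified by three real orthogonal matrices that satisfy
\be
M_{IJ}M_{ab}M_{\dot a\dot b}\,\gamma^J_{b\dot b}=\gamma^I_{a\dot a}.
\label{triality}
\ee
From now on the right-moving operators $\bar\alpha^I_n$, $\bar S^a_n$ and $\bar Q^{\dot a}$ stand for the rotated operators $M_{IJ}\bar\alpha^J_n$, $M_{ab}\bar S^b_n$ and $M_{\dot a\dot b}\bar Q^{\dot b}$. By (\ref{triality}) the rotation does not change the form of the supercharges, so the matrices disappear from the equations. In the type IIA theory the spinor matrices exchange the two chiralities, and the rotated operators obey the same relations. All the branes of \cite{gg} are therefore treated at once.

For $n>0$ let $a^I_n=\alpha^I_n/\sqrt n$ and $S^{a\dagger}_n=S^a_{-n}$, with canonical (anti)commutation relations. Define
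\be
L=\sum_{n>0}n\,(a_n^{I\dagger}a_n^I+S_n^{a\dagger}S_n^a),\qquad
q^{\dot a}=\sum_{n>0}\sqrt n\,\gamma^I_{a\dot a}\,(S_n^{a\dagger}a_n^I+a_n^{I\dagger}S_n^a),
\label{charges}
\ee
and similarly $\bar L$ and $\bar q^{\dot a}$. The world-sheet energy and momentum are $H=L+\bar L$ and $P=L-\bar L$. The matrix $\Gamma(\epsilon)_{Ia}=\gamma^I_{a\dot a}\epsilon^{\dot a}$ satisfies
\be
\Gamma(\epsilon)\Gamma(\epsilon)^T=\Gamma(\epsilon)^T\Gamma(\epsilon)=(\epsilon\cdot\epsilon)\,1 ,
\label{clifford}
\ee
which gives $\{q^{\dot a},q^{\dot b}\}=2\delta^{\dot a\dot b}L$ and $\{\bar q^{\dot a},\bar q^{\dot b}\}=2\delta^{\dot a\dot b}\bar L$. For $q_\pm=q\pm i\bar q$ one then has
\be
\{q_+^{\dot a},q_+^{\dot b}\}=2\delta^{\dot a\dot b}P,\qquad
\{q_+^{\dot a},q_-^{\dot b}\}=2\delta^{\dot a\dot b}H,\qquad q_-^{\dot a}=(q_+^{\dot a})^\dagger .
\label{algebra}
\ee
Up to normalization, the $\eta$- and $\epsilon$-supercharges of the brane are
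\be
Q^{+a}=S_0^a+i\bar S_0^a,\qquad
Q^{+\dot a}=\gamma^I_{a\dot a}(\alpha_0^IS_0^a+i\bar\alpha_0^I\bar S_0^a)+q_+^{\dot a}.
\label{full}
\ee
The boundary state is \cite{mg,gg}
\be
|B\rangle=e^{\Sigma}|B_0\rangle,\qquad \Sigma=\sum_{n>0}\Sigma_n,\qquad
\Sigma_n=a_n^{I\dagger}\bar a_n^{I\dagger}-iS_n^{a\dagger}\bar S_n^{a\dagger}.
\label{B}
\ee
It is annihilated by the gluing operators
\be
a_n^I-\bar a_n^{I\dagger},\qquad \bar a_n^I-a_n^{I\dagger},\qquad
S_n^a+i\bar S_n^{a\dagger},\qquad \bar S_n^a-iS_n^{a\dagger}.
\label{gluing}
\ee
The massless state $|B_0\rangle$ is annihilated by all positive modes, by $Q^{+a}$ and by $\alpha^I_0-\bar\alpha^I_0$. As in \cite{v06a,v06b}, the zero modes are not thermalized. We set $\langle B_0|B_0\rangle=1$ and take all traces over the oscillator Fock space $\cF$ built on $|B_0\rangle$. On $\cF$ the charges $Q^{+a}$ vanish and $Q^{+\dot a}=q_+^{\dot a}$. Thus a state preserves the sixteen supersymmetries of the brane exactly when the eight $q_+^{\dot a}$ annihilate it. We call such a state BPS.

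The action of $q$ on the creation operators is
\be
[q^{\dot a},a_n^{I\dagger}]=\sqrt n\,\gamma^I_{a\dot a}S_n^{a\dagger},\qquad
\{q^{\dot a},S_n^{a\dagger}\}=\sqrt n\,\gamma^I_{a\dot a}a_n^{I\dagger},
\label{derivation}
\ee
and similarly for $\bar q$. Hence, for a polynomial $f$ in the creation operators, $f|B_0\rangle$ is BPS if and only if the graded commutators $[q_+^{\dot a},f\}$ vanish. These polynomials form a ring $\cR$, and (\ref{derivation}) shows that $\Sigma_n\in\cR$. Infinite sums such as (\ref{B}) are read level by level. A sum of this kind with a nonzero constant term is invertible and has a logarithm.

The BPS states can be counted. By (\ref{algebra}) they have $P=0$. Let $\cF_N$ be the subspace with $L=\bar L=N$, and let $\cK_N$ be its BPS subspace. Then $\dim\cF_N=D_N^2$, where
\be
\sum_{N\ge0}D_Nx^N=\prod_{n>0}\left(\frac{1+x^n}{1-x^n}\right)^8=1+16x+144x^2+960x^3+\cdots .
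\ee
For $N>0$ the operators $\psi^{\dot a}=q_+^{\dot a}/\sqrt{4N}$ act on $\cF_N$ as eight canonical fermionic annihilation operators. They and their adjoints generate a full matrix algebra of size $256$, so
\be
\cF_N\cong\mathbb C^{256}\otimes\cK_N,\qquad \dim\cK_N=(D_N/16)^2=1,\ 81,\ 3600,\ldots .
\label{factor}
\ee
Here $q$ and $\bar q$ act on the first factor, and the BPS states are the ones with this factor in the vacuum of the $\psi^{\dot a}$. This is the standard decomposition into massive supermultiplets, whose chiral multiplicities can be found in \cite{hft}. The role of boundary states as extreme components of light-cone superfields was noted in \cite{gg}. For each $\dot a$ we have $\psi^{\dot a}\psi^{\dot a\dagger}=\frac12(1-iq^{\dot a}\bar q^{\dot a}/N)$. Therefore
\be
\Delta=\prod_{\dot a=1}^8\left(1-\frac{i}{N}\,q^{\dot a}\bar q^{\dot a}\right)\quad\mbox{on }\cF_N,\ N>0,
\label{Delta}
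\ee
is $256$ times the orthogonal projector on $\cK_N$. On $\cF_0=\cK_0$ we put $\Delta=1$.

\section{Thermalization of the GS Superstring}

We double the string and write $|B_0\kk=|B_0\rangle|\tilde B_0\rangle$. The tilde conjugation is antilinear and preserves the order of products. Tilde and non-tilde fermions anticommute, and $\tilde{\tilde A}=-A$ for fermionic $A$ \cite{umt}. The conjugates of $Q^+$ and $q_+$ are denoted by $\tilde Q^-$ and $\tilde q_-$. The thermal averages of the closed string are \cite{agn,v06b}
\be
\langle O\rangle_\beta=\frac1Z\Tr\left[\delta(P)\,e^{-\beta H}O\right],\qquad
Z=\sum_{N\ge0}D_N^2\,e^{-2\beta N},
\label{gibbs}
\ee
where $\delta(P)$ is the projector on $P=0$. The series converges for every $\beta>0$. The energy and the entropy of this ensemble are $E=-\partial_\beta\ln Z$ and $\mathcal S_0=\ln Z+\beta E$, with $k_B=1$.

\subsection{Linear transformations}

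Linear boundary conditions that can be solved for the annihilation operators define a Gaussian state
\be
|\Psi\kk=e^F|B_0\kk,\qquad F=F_1(z)+F_2(\tilde z)+\sum_j\lambda_j(z)\,\tilde z_j .
\label{gauss}
\ee
Here $z_j$ and $\tilde z_j$ are the creation operators of the two strings, $F$ is even and of degree at most two, and the $\lambda_j$ are linear. We allow arbitrary coefficients, so that non-unitary and mode-dependent transformations are included. If all $\lambda_j$ vanish, the state is a product and the reservoir has no effect on the string. Suppose that some $\lambda_j$ is nonzero.

For a complex spinor $\epsilon$ we have $\epsilon\cdot q_+|\Psi\kk=[\epsilon\cdot q_+,F]\,|\Psi\kk$. Since $e^F$ is invertible, this vanishes only if $[\epsilon\cdot q_+,\lambda_j\}=0$ for all $j$. The supercharges mix neither different mode numbers nor left- and right-movers. By (\ref{derivation}), a nonzero component of $\lambda_j$ is then a null vector of $\Gamma(\epsilon)$ or of its transpose, and (\ref{clifford}) gives $\epsilon\cdot\epsilon=0$. In the same way $P|\Psi\kk=0$ would require $[P,\lambda_j]=0$. This is impossible, since each creation operator carries a nonzero momentum $\pm n$. We conclude:

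\medskip\noindent
\emph{An entangled Gaussian state is not level matched. The spinors $\epsilon$ for which $\epsilon\cdot Q^+$ annihilates it form a totally null subspace of $\mathbb C^8$. There are at most four independent ones, and no nonzero real one.}
\medskip

The bound is attained. Take $F=\Sigma+\tilde\Sigma+\lambda\tilde\lambda$ with $\lambda=v_Ia_1^{I\dagger}$, $v\ne0$ and $v\cdot v=0$. The matrix $\gamma(v)=v_I\gamma^I$ obeys $\gamma(v)\gamma(v)^T=0$, so its rank is at most four. Every $\epsilon$ in its kernel is preserved.

Consider now the state of \cite{v06a,v06b}. Its boundary conditions follow from (\ref{gluing}) and their tilde conjugates by a Bogoliubov transformation with $\tanh\theta^B_n=\tan\theta^F_n=t_n=e^{-\beta n/2}$. Two of the operators that annihilate it are
\be
S_n^a+i\bar S_n^{a\dagger}-t_n(\tilde S_n^{a\dagger}+i\tilde{\bar S}{}_n^a),\qquad
\tilde{\bar S}{}_n^a+i\tilde S_n^{a\dagger}+t_n(\bar S_n^{a\dagger}+iS_n^a).
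\ee
Adding $it_n$ times the second to the first gives
\be
S_n^a|\Psi\kk=\left(-i\coth\frac{\beta n}2\;\bar S_n^{a\dagger}
+\frac{\tilde S_n^{a\dagger}}{\sinh(\beta n/2)}\right)|\Psi\kk .
\ee
The other conditions pair up in the same way, each pair with determinant $1-t_n^2\neq0$. The state is thus of the form (\ref{gauss}), and all eight $S_n^{a\dagger}$ occur among the $\lambda_j$. This forces $\Gamma(\epsilon)=0$, so no $\epsilon$-supercharge of the brane survives at any $T>0$.

A unitary operator that commutes with $q_+$ also commutes with $q_-$, and hence with $H$, so it cannot excite the string. A thermalization operator that commutes with the supercharges of the brane must therefore be both nonlinear and non-unitary. Linear non-unitary transformations are familiar in TFD \cite{ume,agv2}.

\subsection{The supersymmetric ensemble}

Let us insert the operator (\ref{Delta}) in the ensemble (\ref{gibbs}):
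\be
\rho_\beta=\frac1Z\,\delta(P)\,e^{-\beta H}\Delta .
\label{rho}
\ee
This operator is positive and obeys $q_+^{\dot a}\rho_\beta=0$. It is supported on the spaces $\cK_N$, where its eigenvalues are
\be
w_0=\frac1Z,\qquad w_N=\frac{256}{Z}\,e^{-2\beta N}\quad(N>0).
\label{weights}
\ee
By (\ref{factor}) the probability of level $N$ is $D_N^2e^{-2\beta N}/Z$, as in (\ref{gibbs}). In particular $\Tr\rho_\beta=1$, with the same partition function.

Much more than the level distribution is unchanged. For any bounded or polynomial observable $O$,
\be
\Tr[\rho_\beta O]=\langle O\rangle_\beta\qquad
\mbox{if $O$ commutes with all $\bar q^{\dot a}$ or with all $q^{\dot a}$.}
\label{same}
\ee
This covers every bosonic observable made of left-movers alone or of right-movers alone. To prove (\ref{same}), let $O$ commute with all $\bar q^{\dot a}$ and let $O_N$ be its diagonal block on $\cF_N$. Expand the product (\ref{Delta}). Each term other than the identity is proportional to $X=\prod_{\dot a\in A}q^{\dot a}\bar q^{\dot a}$ with $A$ nonempty. Choose $\dot b\in A$ and put $u=\bar q^{\dot b}/\sqrt N$. Then $u^2=1$, $uXu=-X$ and $uO_Nu=O_N$, so $\Tr[XO_N]=0$. Only the identity contributes, which proves the first case. The second follows with $u=q^{\dot b}/\sqrt N$.

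These properties determine the ensemble. Let $\rho$ be a density matrix with $q_+\rho=0$ and $[H,\rho]=0$, which reproduces $\langle O\rangle_\beta$ for the bounded operators commuting with both $q$ and $\bar q$. Then $\rho$ is a direct sum of blocks $\rho_N$ on $\cK_N$. Take $O=1\otimes C$ on the space (\ref{factor}) and $O=0$ elsewhere. This gives $\Tr[\rho_NC]=w_N\Tr C$ for every operator $C$ on $\cK_N$, and therefore $\rho=\rho_\beta$.

From (\ref{weights}) the von Neumann entropy is
\be
\mathcal S(\rho_\beta)=\mathcal S_0-8\ln2\,\left(1-\frac1Z\right).
\label{entropy}
\ee
No BPS ensemble with the thermal level distribution has a larger entropy. Indeed, $\ln\rho_\beta$ is constant on each $\cK_N$, so any such $\rho$ satisfies $\mathcal S(\rho_\beta)-\mathcal S(\rho)=\Tr[\rho(\ln\rho-\ln\rho_\beta)]\ge0$, with equality only for $\rho=\rho_\beta$.

\section{Thermal D-brane States}

Choose a basis $f_\alpha$ of $\cR$ such that the states $f_\alpha|B_0\rangle$ are orthonormal and have definite level $N_\alpha$ and definite Grassmann parity. We order it by level and write $w_\alpha$ for the weight (\ref{weights}) at level $N_\alpha$. The first two elements are $1$ and $\Sigma_1/4$. We define the thermalization operator by
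\be
\cU_\beta=\sum_\alpha\sqrt{w_\alpha}\,f_\alpha\tilde f_\alpha
=\frac1{\sqrt Z}\left(1+e^{-\beta}\,\Sigma_1\tilde\Sigma_1+O(e^{-2\beta})\right).
\label{U}
\ee
It does not depend on the basis, because the tilde conjugation is antilinear. Each term is even and tilde invariant, and commutes with $Q^+$, $\tilde Q^-$, $P$, $\tilde P$ and $H-\tilde H$. The constant term is nonzero, so $\cU_\beta=e^W$ for an even series $W$ in the creation operators.

The thermal ground state $|B_0(\beta)\kk=\cU_\beta|B_0\kk$ is a unit vector whose reduced density matrix is $\rho_\beta$. It can be written without finding the $f_\alpha$. Let $m$ run over the normalized monomials in the creation operators with $L=\bar L=N$. The sum $\sum_m m\tilde m$ is also independent of the basis. Evaluating it in a basis adapted to $\cK_N\subset\cF_N$ gives
\be
|B_0(\beta)\kk=\frac1{\sqrt Z}\left[1+\frac1{16}\sum_{N>0}e^{-\beta N}\,\Delta\sum_m m\,\tilde m\right]|B_0\kk .
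\label{ground}
\ee

Following the prescription of \cite{v06a,v06b}, we obtain the thermal boundary conditions by conjugating the zero temperature ones with the thermalization operator. The creation operators are unchanged by $\cU_\beta$. An annihilation operator $y$ goes to $y-[y,W]=y-\partial W/\partial y^\dagger$. Hence (\ref{gluing}) leads to
\begin{align}
\Big(a_n^I-\bar a_n^{I\dagger}-\frac{\partial W}{\partial a_n^{I\dagger}}\Big)|B(\beta)\kk
&=\Big(\bar a_n^I-a_n^{I\dagger}-\frac{\partial W}{\partial\bar a_n^{I\dagger}}\Big)|B(\beta)\kk=0,
\label{bc1}\\
\Big(S_n^a+i\bar S_n^{a\dagger}-\frac{\partial W}{\partial S_n^{a\dagger}}\Big)|B(\beta)\kk
&=\Big(\bar S_n^a-iS_n^{a\dagger}-\frac{\partial W}{\partial\bar S_n^{a\dagger}}\Big)|B(\beta)\kk=0,
\label{bc2}
\end{align}
together with their tilde conjugates. To first order in $e^{-\beta}$, the only change is that the reflection coefficient of the first mode becomes $1+e^{-\beta}\tilde\Sigma_1$, an operator on the reservoir.

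Any state can be written as $e^{\Sigma+\tilde\Sigma+W}g\,|B_0\kk$, with $g$ a series in the creation operators. The conditions say that all derivatives of $g$ vanish. Up to normalization their only solution is
\be
|B(\beta)\kk=\cU_\beta\,|B\rangle|\tilde B\rangle=e^{\Sigma+\tilde\Sigma}\,|B_0(\beta)\kk .
\label{main}
\ee
Since $\cU_\beta$ commutes with the supercharges, we have at every temperature
\be
Q^{+a}|B(\beta)\kk=Q^{+\dot a}|B(\beta)\kk=0,\qquad
\tilde Q^{-a}|B(\beta)\kk=\tilde Q^{-\dot a}|B(\beta)\kk=0,
\label{susy}
\ee
and $P|B(\beta)\kk=\tilde P|B(\beta)\kk=0$. The charges in (\ref{susy}) are the zero temperature operators (\ref{full}), whereas the corresponding conditions in \cite{v06b} involve their Bogoliubov transforms. The state is tilde invariant and tends to $|B\rangle|\tilde B\rangle$ as $\beta\to\infty$. It is entangled with the reservoir for every finite $\beta$, because the vectors $f_\alpha|B\rangle$ are linearly independent. This answers the question of \cite{v06a}.

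The thermal content of (\ref{main}) is seen by pairing it with the dual bra $\bb B_0(\beta)|e^{-\Sigma-\tilde\Sigma}$. For a bosonic polynomial $O$ in the string oscillators,
\be
\bb B_0(\beta)|\,e^{-\Sigma-\tilde\Sigma}\,O\,|B(\beta)\kk=\Tr\left[\rho_\beta\,e^{-\Sigma}Oe^{\Sigma}\right].
\label{average}
\ee
At $T=0$ this is the disk amplitude $\langle B_0|O|B\rangle$. Conjugation by $e^{-\Sigma}$ takes $a_n-\bar a_n^\dagger$ to $a_n$ and $S_n+i\bar S_n^\dagger$ to $S_n$. By (\ref{same}), these gluing operators and the left-moving creation operators therefore have exactly the correlation functions (\ref{gibbs}) of the thermal closed string. The same holds in the right-moving sector.

The unbroken supersymmetry also controls the exchange between two branes of the same type. As at $T=0$, the second boundary is described by the adjoint $\bb B(\beta')|$ of the state with $\bar S\to-\bar S$. It is annihilated from the right by $q_+$ and $\tilde q_-$. By (\ref{algebra}), a BPS state $\chi$ of level $N>0$ satisfies $\chi=q_+^1q_-^1\chi/4N$, so it has no overlap with this bra. The same argument applies to the tilde string. For all tube lengths $s$ and $s'$, the oscillator part of the cylinder amplitude is thus
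\be
\bb B(\beta')|\,e^{-sH-s'\tilde H}\,|B(\beta)\kk_{\rm osc}=\big(Z(\beta)Z(\beta')\big)^{-1/2}.
\ee
The massive closed strings cancel level by level, even when the two temperatures differ.

\section{Entropy of the Thermal D-branes}

Boundary states have infinite norm already at $T=0$, so an entropy requires a regulator. We attach a tube of length $\ell>0$ to the boundary, as is usual in this context \cite{pq}. Let $|B\rangle_\ell$ be the unit vector proportional to $e^{-\ell H}|B\rangle$, and put $r_n=e^{-2\ell n}$. This vector is annihilated by the canonical oscillators
\be
b_n=\frac{a_n-r_n\bar a_n^\dagger}{\sqrt{1-r_n^2}},\quad
\bar b_n=\frac{\bar a_n-r_na_n^\dagger}{\sqrt{1-r_n^2}},\quad
c_n=\frac{S_n+ir_n\bar S_n^\dagger}{\sqrt{1+r_n^2}},\quad
\bar c_n=\frac{\bar S_n-ir_nS_n^\dagger}{\sqrt{1+r_n^2}}
\label{bc}
\ee
(see \cite{bot} for the bosonic string). Because $\sum r_n^2<\infty$, they are obtained from the original oscillators by a unitary transformation of $\cF$, which commutes with $P$. The operator
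\be
H_\ell=\sum_{n>0}n\,(b_n^\dagger b_n+\bar b_n^\dagger\bar b_n+c_n^\dagger c_n+\bar c_n^\dagger\bar c_n)
\ee
measures the departure from the regulated boundary conditions. On the subspace $P=0$ it has the same spectrum as $H$.

The vectors $f_\alpha|B\rangle_\ell$ have finite norm, since $f_\alpha$ is a polynomial in the operators (\ref{bc}) and their adjoints. They are BPS and linearly independent, but not orthogonal. We apply the Gram--Schmidt procedure in order of increasing level. This gives orthonormal vectors $g_\alpha|B\rangle_\ell$, where $g_\alpha\in\cR$ has definite parity and $g_0=1$. The normalizable thermal D-brane is
\be
|B(\beta)\kk_\ell=\sum_\alpha\sqrt{w_\alpha}\;g_\alpha\tilde g_\alpha\,|B\rangle_\ell|\tilde B\rangle_\ell .
\label{normal}
\ee
Thus it is obtained from (\ref{main}) by keeping the weights and orthonormalizing the excitations of the regulated brane. Let $\cV_N$ be the span of the $f_\alpha|B\rangle_\ell$ with $N_\alpha\le N$. The terms of level $N$ in (\ref{normal}) depend only on the orthogonal complement of $\cV_{N-1}$ in $\cV_N$. No choice of basis enters the result.

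For all $\beta>0$ and $\ell>0$ the state (\ref{normal}) has the following properties.
\begin{enumerate}
\item[(i)] It is a tilde invariant unit vector. It satisfies (\ref{susy}) and both level matching conditions.
\item[(ii)] It converges in norm to $|B\rangle_\ell|\tilde B\rangle_\ell$ as $\beta\to\infty$, and to the thermal ground state (\ref{ground}) as $\ell\to\infty$.
\item[(iii)] It obeys the zero temperature Dirichlet and Neumann conditions in the limit $\ell\to0$. More precisely,
\be
\big\|(a_n^I-\bar a_n^{I\dagger})|B(\beta)\kk_\ell\big\|^2\le2\left(1+\frac En\right)\tanh(\ell n),
\label{bound}
\ee
and the same bound holds for $\bar a_n^I-a_n^{I\dagger}$.
\item[(iv)] The reduced density matrix $\rho_{\beta,\ell}$ of the string has the entropy (\ref{entropy}), for every brane and every $\ell$.
\item[(v)] Its relative entropy with respect to the Gibbs state $\sigma_\ell=Z^{-1}\delta(P)e^{-\beta H_\ell}$ is at most $8\ln2\,(1-1/Z)$, and
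\be
E-\frac{8\ln2}{\beta}<\Tr[\rho_{\beta,\ell}H_\ell]\le E .
\label{energy}
\ee
\end{enumerate}

Let us verify them. Equation (\ref{normal}) is a Schmidt decomposition with squared coefficients $w_\alpha$. This gives the norm and (iv). Every term is tilde invariant and BPS. The supercharges preserve each finite-dimensional eigenspace of $H+\tilde H$, so the sum is BPS as well. This proves (i).

The first limit in (ii) follows from $w_0\to1$. For the second, note that the components of $f_\alpha|B\rangle_\ell$ above level $N_\alpha$ carry positive powers of $e^{-\ell}$. By dominated convergence $f_\alpha|B\rangle_\ell\to f_\alpha|B_0\rangle$ in norm. The limits are orthonormal and the Gram--Schmidt procedure is continuous, so $g_\alpha|B\rangle_\ell\to f_\alpha|B_0\rangle$. The terms of (\ref{normal}) above level $N$ have squared norm $\sum_{N_\alpha>N}w_\alpha$, which tends to zero uniformly in $\ell$. This proves (ii).

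Inverting (\ref{bc}), each original creation operator of mode $n$ is a sum of two operators that change $H_\ell$ by $\pm n$. The mode numbers in any monomial of $f_\alpha$ add up to $2N_\alpha$. Hence $\cV_N$ lies in the spectral subspace $H_\ell\le2N$, and
\be
\Tr[\rho_{\beta,\ell}H_\ell]\le\sum_\alpha2N_\alpha w_\alpha=E .
\label{upper}
\ee
From (\ref{bc}) we also find
\be
a_n^I-\bar a_n^{I\dagger}=\sqrt{\tanh(\ell n)}\;(b_n^I-\bar b_n^{I\dagger}).
\ee
The squared norm of $(b_n^I-\bar b_n^{I\dagger})|B(\beta)\kk_\ell$ is at most $2\langle b_n^{I\dagger}b_n^I+\bar b_n^{I\dagger}\bar b_n^I+1\rangle$, with no sum over $I$. By (\ref{upper}) this is at most $2(1+E/n)$. The adjoint operator is treated in the same way, which proves (iii).

Finally, (iv), (\ref{upper}) and the positivity of the relative entropy give
\begin{align}
0&\le\Tr[\rho_{\beta,\ell}(\ln\rho_{\beta,\ell}-\ln\sigma_\ell)]\nonumber\\
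&=\beta\big(\Tr[\rho_{\beta,\ell}H_\ell]-E\big)+8\ln2\left(1-\frac1Z\right)\le8\ln2\left(1-\frac1Z\right).
\end{align}
Both statements in (v) follow.

No level matched state with mean $H_\ell$ at most $E$ has an entropy above $\mathcal S_0$, whether it is supersymmetric or not. The state (\ref{normal}) comes within eight bits of this maximum for all $\beta$ and $\ell$. For comparison, the growth $\ln D_N\sim2\pi\sqrt{2N}$ \cite{gsw} gives $\mathcal S_0\sim8\pi^2/\beta$ at high temperature.

The limit in (iii) cannot be replaced by an exact equality. From (\ref{charges}),
\begin{align}
[q_+^{\dot a},a_n^I-\bar a_n^{I\dagger}]&=-\sqrt n\,\gamma^I_{a\dot a}(S_n^a+i\bar S_n^{a\dagger}),\\
[q_+^{\dot a},\bar a_n^I-a_n^{I\dagger}]&=-i\sqrt n\,\gamma^I_{a\dot a}(\bar S_n^a-iS_n^{a\dagger}).
\end{align}
A BPS state that obeys the zero temperature bosonic conditions exactly is therefore annihilated by all the operators (\ref{gluing}). It is then the product of $|B\rangle$ with a state of the reservoir. A supersymmetric thermal state must either deform these conditions, as in (\ref{bc1}), or reach them in a limit, as in (\ref{bound}).

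\section{Discussions}

The breaking of the $\epsilon$-supersymmetry found in \cite{v06a,v06b} is a consequence of the linear thermalization. The states (\ref{main}) and (\ref{normal}) preserve all sixteen supercharges of the brane at any temperature. They also satisfy the level matching condition, which no entangled Gaussian state does. The partition function is that of the free closed string, and the entropy is lower by less than eight bits. If the product (\ref{Delta}) is restricted to $k$ factors, the arguments of Section 3.2 give an ensemble that preserves $k$ of the $\epsilon$-supercharges and has the entropy deficit $k\ln2\,(1-1/Z)$. Each supercharge thus costs one bit whenever the string is excited.

These results are compatible with the well known breaking of supersymmetry in Gibbs states \cite{dk,ggs,bo}. As for any boundary state, supersymmetry means here that the non-Hermitian charges $Q^+$ annihilate the ket, while their adjoints do not. Moreover, $\rho_\beta$ differs from the Gibbs state on observables such as $iq^{\dot a}\bar q^{\dot a}$ that correlate the two sectors. Supersymmetric linear gluings of two GS strings were studied in \cite{sat}. They allow the conserved charges to combine the supercharges of the two strings, whereas (\ref{susy}) holds for each string separately.

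We have worked in the setting of \cite{v06a,v06b}: the string is free, the background is flat, the zero modes are inert, and $\beta$ is conjugate to the world-sheet Hamiltonian. We have not given the new states an open string interpretation, and their relation to the Matsubara free energy of \cite{vm} remains open. In the $pp$-wave background the rotation generators enter the supersymmetry algebra, so the count (\ref{factor}) would have to be redone before the construction could be applied to the branes of \cite{v07}.

\begin{thebibliography}{99}
\bibitem{umt} H. Umezawa, H. Matsumoto and M. Tachiki, \emph{Thermo Field Dynamics and Condensed States}, North-Holland, 1982.
\bibitem{v00} I. V. Vancea, Phys. Lett. B 487 (2000) 175, hep-th/0006228.
\bibitem{agv1} M. C. B. Abdalla, A. L. Gadelha and I. V. Vancea, Phys. Rev. D 64 (2001) 086005, hep-th/0104068.
\bibitem{agv2} M. C. B. Abdalla, A. L. Gadelha and I. V. Vancea, Phys. Rev. D 66 (2002) 065005, hep-th/0203222.
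\bibitem{v06a} I. V. Vancea, \emph{Thermal D-brane boundary states from Green-Schwarz superstrings}, hep-th/0607167.
\bibitem{v06b} I. V. Vancea, \emph{Thermal D-branes states from superstrings in light-cone gauge}, hep-th/0609188.
\bibitem{mg} M. B. Green, Phys. Lett. B 329 (1994) 435.
\bibitem{gg} M. B. Green and M. Gutperle, Nucl. Phys. B 476 (1996) 484, hep-th/9604091.
\bibitem{v07} I. V. Vancea, \emph{Thermal D-brane boundary states from type IIB Green-Schwarz superstring in pp-wave background}, arXiv:0712.1569.
\bibitem{nsv} R. Nardi, M. A. Santos and I. V. Vancea, \emph{Thermal magnetized D-branes on $R^{1,p}\times T^{d-p-1}$ in the generalized Thermo Field Dynamics approach}, arXiv:1011.0574.
\bibitem{v15} I. V. Vancea, \emph{Thermo Field Dynamics of strings with definite boundary conditions}, arXiv:1508.05815.
\bibitem{hft} A. Hanany, D. Forcella and J. Troost, \emph{The covariant perturbative string spectrum}, arXiv:1007.2622.
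\bibitem{agn} M. C. B. Abdalla, A. L. Gadelha and D. L. Nedel, \emph{Closed string thermal torus from Thermo Field Dynamics}, hep-th/0410068.
\bibitem{ume} H. Umezawa, \emph{Advanced Field Theory: Micro, Macro and Thermal Physics}, AIP, 1993.
\bibitem{pq} L. A. Pando Zayas and N. Quiroz, JHEP 01 (2015) 110, arXiv:1407.7057.
\bibitem{bot} M. Botta Cantcheff, \emph{String entanglement and D-branes as pure states}, arXiv:0906.3049.
\bibitem{gsw} M. B. Green, J. H. Schwarz and E. Witten, \emph{Superstring Theory}, Vol. 1, Cambridge University Press, 1987.
\bibitem{dk} A. Das and M. Kaku, Phys. Rev. D 18 (1978) 4540.
\bibitem{ggs} L. Girardello, M. T. Grisaru and P. Salomonson, Nucl. Phys. B 178 (1981) 331.
\bibitem{bo} D. Buchholz and I. Ojima, \emph{Spontaneous collapse of supersymmetry}, hep-th/9701005.
\bibitem{sat} Y. Satoh, \emph{On supersymmetric interfaces for string theory}, arXiv:1112.5935.
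\bibitem{vm} M. A. V\'azquez-Mozo, Phys. Lett. B 388 (1996) 494.
\end{thebibliography}

\end{document}
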